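\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\title{Log-convexity of return probabilities yields the Liouville property and sharp entropy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peres and Zheng proved that a symmetric random walk of finite entropy on a group is Liouville when $-\log\mu^{(2n)}(\id)=o(n^{1/2})$, and that its entropy is $O(n^{\beta/(1-\beta)})$ when $-\log\mu^{(2n)}(\id)=O(n^{\beta})$ with $\beta<1/2$. We deduce both results from one inequality, whose proof uses only Cauchy--Schwarz. The same argument gives the Liouville property in the critical case $-\log\mu^{(2n)}(\id)=O(n^{1/2})$, which they left open.
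\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on a countable group $G$. Take independent elements $X_1,X_2,\ldots$ with law $\mu$, and put $W_0=\id$ and $W_n=X_1\cdots X_n$. We write $\mu^{(n)}$ for the law of $W_n$, and
\[
I_n=-\log\mu^{(n)}(W_n),\qquad H_\mu(n)=\EE I_n
\]
for its \emph{information} and its \emph{entropy}. The measure $\mu$ is \emph{symmetric} if it is invariant under $g\mapsto g^{-1}$, and has \emph{finite entropy} if $H_\mu(1)<\infty$. A function $f$ on $G$ is \emph{harmonic} if $f(x)=\sum_y f(xy)\mu(y)$ for all $x$, and $(G,\mu)$ has the \emph{Liouville property} if the only bounded harmonic functions are the constants.

The main theorem of Peres and Zheng \cite[Theorem 1.1]{PZ} derives the Liouville property from a bound $\mu^{(2n)}(\id)\ge\exp(-\gamma(n))$, where $\gamma(n)=o(n^{1/2})$ satisfies some monotonicity conditions. The purpose of this note is to give a short proof of that theorem, in the following stronger form.

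\begin{theorem}\label{liouville}
Let $\mu$ be a symmetric probability measure of finite entropy whose support generates $G$. If for some constant $C>0$,
\begin{equation}\label{eq:critical}
\mu^{(2m)}(\id)\ge\exp\left(-Cm^{1/2}\right)\quad\mbox{for infinitely many }m,
\end{equation}
then $(G,\mu)$ has the Liouville property.
\end{theorem}

The condition on the support is implicit in \cite{PZ}, and is needed because the indicator of the subgroup generated by the support is harmonic. Whether decay of order $\exp(-n^{1/2})$ forces the Liouville property is posed as an open problem in the introduction of \cite{PZ}. Theorem \ref{liouville} shows that it does; we know of no earlier answer. The exponent cannot be raised, since Kotowski and Vir\'ag \cite{KoV} found a non-Liouville walk with $\mu^{(2n)}(\id)\ge\exp(-n^{1/2+o(1)})$.

The stability result \cite[Corollary 1.2]{PZ} therefore extends to the critical decay, which occurs for instance on $\mathbb{Z}_2\wr\mathbb{Z}^2$, see \cite{PSC02}.

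\begin{corollary}\label{stability}
Suppose that a symmetric probability measure $\mu$ with finite generating support on $G$ satisfies $-\log\mu^{(2n)}(\id)=O(n^{1/2})$. On any finitely generated group quasi-isometric to $G$, every symmetric probability measure $\eta$ with generating support and finite second moment has the Liouville property.
\end{corollary}

Below the critical exponent, the inequality behind Theorem \ref{liouville} can be integrated. This gives the entropy bound \cite[Theorem 1.4]{PZ}, with an explicit constant.

\begin{theorem}\label{bound-1}
Let $\mu$ be a symmetric probability measure on $G$, and let $C>0$ and $\beta\in(0,\frac12)$. If $\mu^{(2m)}(\id)\ge\exp(-Cm^{\beta})$ for all $m\ge1$, then for all $n\ge1$,
\[
H_\mu(n)\le\left(3C+\frac{3\beta C^2}{1-2\beta}\right)n^{\frac{\beta}{1-\beta}}+3.
\]
\end{theorem}

This is a case of Theorem \ref{bound}, which also contains the general estimate \cite[Theorem 3.2]{PZ}. Examples showing that the general estimate is sharp are given in \cite[Section 5]{PZ}.

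The proofs of these results are complete by the end of Section \ref{sec:entropy}. The last two sections are supplements. Section \ref{sec:infinite} removes the finite entropy hypothesis from Theorem \ref{liouville}, and in doing so makes its proof independent of entropy theory. Section \ref{sec:graphs} treats transitive graphs.

\subsubsection*{Related works}

Gournay \cite{Gou16} was the first to approach the Liouville property through lower bounds on the return probability, by way of Hilbert compression. Saloff-Coste and Zheng \cite{SCZ} proved the Liouville property for return exponents $\beta<1/2$ under a second moment condition, with an entropy bound that loses a logarithmic factor.

The proof in \cite{PZ} has three steps. First, Coulhon's Nash inequality method \cite{Cou} converts the return probability into a bound on the spectral profile, which provides finite sets $U$ with small Dirichlet eigenvalue. Second, the Markov type inequality of Naor and Peres \cite{NP}, applied to a coboundary built from a test function on $U$, shows that $W_n$ is likely to lie in $U^{-1}U$. Third, this is played against Shannon's theorem, or, for the entropy bound, summed over a sequence of nested sets. We keep the idea of the third step and replace the first two by Lemma \ref{tail}. No spectral profile, test function or cocycle is needed. The results of \cite{PZ} on the rate of escape start from a different hypothesis and are not considered here.

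The two facts behind Lemma \ref{tail} are classical: at even times the heat kernel is largest on the diagonal, and its diagonal values are log-convex. Gournay \cite[Section 3]{Gou26} recently combined the same two facts, also at two well separated times, to bound from below the total variation distance between $\mu^{(n)}$ and its translates.

\section{The tail inequality}

Let $\mu$ be symmetric and write $u_k=\mu^{(2k)}(\id)$. By symmetry,
\begin{equation}\label{eq:inner}
\sum_{x\in G}\mu^{(j)}(x)\mu^{(k)}(x)=\mu^{(j+k)}(\id),
\end{equation}
and in particular $u_k=\|\mu^{(k)}\|_2^2>0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:diag}
\mu^{(2m)}(x)=\sum_{y\in G}\mu^{(m)}(y)\mu^{(m)}(y^{-1}x)\le u_m\quad\mbox{for all }x\in G,
\end{equation}
and also $u_k^2=\langle\mu^{(k-1)},\mu^{(k+1)}\rangle^2\le u_{k-1}u_{k+1}$. Thus $\log u_k$ is a convex sequence vanishing at $k=0$, so $k^{-1}\log u_k$ is non-decreasing. Hence
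\begin{equation}\label{eq:convex}
u_{m+n}\ge u_m^{1+n/m}\quad\mbox{for all }m,n\ge1.
\end{equation}

\begin{lemma}\label{tail}
Let $\mu$ be symmetric, let $m,n\ge1$ be integers, and suppose $u_m\ge e^{-a}$. Then for every real $t$,
\[
\PP(I_{2n}<t)\ge e^{-an/m}-e^{a-t}.
\]
\end{lemma}

\begin{proof}
Split the sum below according to whether $\mu^{(2n)}(x)>e^{-t}$. Where this holds, use (\ref{eq:diag}); elsewhere, use that $\mu^{(2m)}$ has total mass $1$. With (\ref{eq:convex}) and (\ref{eq:inner}), we get
\[
u_m^{1+n/m}\le u_{m+n}=\sum_{x\in G}\mu^{(2n)}(x)\mu^{(2m)}(x)\le u_m\PP(I_{2n}<t)+e^{-t}.
\]
Now divide by $u_m$.
\end{proof}

\section{Liouville property and bounds on entropy}\label{sec:entropy}

As in \cite{PZ}, we use the entropy criterion and Shannon's theorem, due to Avez \cite{Avez}, Derriennic \cite{Der} and Kaimanovich and Vershik \cite{KV}. They state that if $\mu$ has finite entropy and generating support, then $I_n/n$ converges almost surely to the constant $h_\mu=\lim_n H_\mu(n)/n$, and $(G,\mu)$ has the Liouville property if and only if $h_\mu=0$.

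\begin{proof}[Proof of Theorem \ref{liouville}]
Suppose the Liouville property fails. Then $h=h_\mu$ is positive, and
\begin{equation}\label{eq:shannon}
\PP(I_{2n}<hn)\to0\quad\mbox{as }n\to\infty.
\end{equation}
For $m$ as in (\ref{eq:critical}), apply Lemma \ref{tail} with $a=Cm^{1/2}$, $n=\lceil 2a/h\rceil$ and $t=hn\ge2a$. As $m\to\infty$ along these values, we have $n\to\infty$ and
\[
\PP(I_{2n}<hn)\ge e^{-an/m}-e^{-a}\longrightarrow e^{-2C^2/h}>0.
\]
This contradicts (\ref{eq:shannon}).
\end{proof}

\begin{remark}
The tail estimate \cite[Lemma 3.1]{PZ} is linear in $n$, and corresponds to replacing $e^{-an/m}$ by $1-an/m$. At the critical decay $an/m$ is bounded but need not be small, so only the exponential form is useful.
\end{remark}

\begin{proof}[Proof of Corollary \ref{stability}]
By the stability theorem of Pittet and Saloff-Coste \cite{PSC00}, there are $c>0$ and an integer $K\ge1$ such that $\eta^{(2n)}(\id)\ge c\,\mu^{(2Kn)}(\id)$ for all $n\ge1$. So $\eta$ satisfies (\ref{eq:critical}). A measure with finite second moment on a finitely generated group has finite entropy, and Theorem \ref{liouville} applies.
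\end{proof}

We turn to the entropy bound, which is obtained by letting $m$ depend on $t$ in Lemma \ref{tail}.

\begin{theorem}\label{bound}
Let $\mu$ be a symmetric probability measure on $G$ such that $\mu^{(2m)}(\id)\ge\exp(-\gamma(m))$ for all integers $m\ge1$. Here $\gamma:[1,\infty)\to(0,\infty)$, and $r^\beta/\gamma(r)$ is non-decreasing for some $\beta\in(0,\frac12)$. Then for every integer $n\ge1$ and every real $r\ge1$,
\begin{equation}\label{eq:bound}
H_\mu(n)\le3\gamma(r)+\frac{3\beta}{1-2\beta}\cdot\frac{n\gamma(r)^2}{r}+3.
\end{equation}
\end{theorem}

\begin{proof}
Put $b=\gamma(r)$. Given $s\ge1$, let $m=\lceil rs^{1/\beta}\rceil$, so that $s^{1/\beta}\le m/r\le2s^{1/\beta}$. Since $\gamma(m)\le b(m/r)^\beta$, we have
\[
\gamma(m)\le2bs\qquad\mbox{and}\qquad\frac{\gamma(m)}{m}\le\frac{b}{r}\,s^{1-1/\beta}.
\]
Lemma \ref{tail} with $a=\gamma(m)$ and $t=3bs$, together with $1-e^{-x}\le x$, gives
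\[
\PP(I_{2n}\ge3bs)\le\frac{nb}{r}\,s^{1-1/\beta}+e^{-bs}\qquad(s\ge1).
\]
Bounding the probability by $1$ when $s<1$, we obtain
\[
H_\mu(2n)=3b\int_0^\infty\PP(I_{2n}\ge3bs)\,ds\le3b+\frac{3\beta}{1-2\beta}\cdot\frac{nb^2}{r}+3.
\]
Finally, conditioning does not increase entropy, so $H_\mu(2n)\ge H(W_{2n}\mid W_n)=H_\mu(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound-1}]
Use (\ref{eq:bound}) with $\gamma(x)=Cx^\beta$ and $r=n^{1/(1-\beta)}$.
\end{proof}

\begin{remark}
The bound in \cite[Theorem 3.2]{PZ} reads $H_\mu(n)\le C(\beta)(\rho(n)+1)$, where $\rho(n)=\inf\{x:\gamma^{-1}(x/2)/x>n\}$. To recover it, take any $x$ in this set and put $r=\gamma^{-1}(x/2)$. Then $\gamma(r)=x/2$ and $n\gamma(r)^2/r\le x/4$. Insert this in (\ref{eq:bound}) and take the infimum over $x$.
\end{remark}

\section{Extension to measures of infinite entropy}\label{sec:infinite}

Entropy theory entered the proof of Theorem \ref{liouville} only through (\ref{eq:shannon}). In this section we prove (\ref{eq:shannon}) directly, for some $h>0$.

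\begin{theorem}\label{infinite}
Theorem \ref{liouville} holds without the assumption that $\mu$ has finite entropy.
\end{theorem}

The lemma below is a variant of the classical comparison between asymptotic entropy and Furstenberg's boundary entropy, see \cite{KV}, and we do not claim that its statement is new. A product built from one harmonic function takes the place of the Radon--Nikodym derivative on the Poisson boundary.

\begin{lemma}\label{linear}
Let $\mu$ be a probability measure whose support generates $G$. If $(G,\mu)$ does not have the Liouville property, then $\PP(I_n<cn)\to0$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $f$ be a non-constant bounded real harmonic function. Since the support generates $G$, there are $z,y$ with $\mu(y)>0$ and $f(zy)\ne f(z)$. Replacing $f$ by a multiple of $g\mapsto f(zg)-f(z)$, we may assume that
\[
|f|\le1,\qquad\EE f(X_1)=f(\id)=0,\qquad\sigma^2:=\EE f(X_1)^2>0.
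\]
For $x\in G$, define
\[
M_n(x)=\prod_{k=1}^n\left(1+\tfrac12f(X_k)f(W_{k-1}^{-1}x)\right).
\]
For fixed $x$ this is a positive martingale of mean $1$. Therefore
\[
\EE\left[e^{-I_n}M_n(W_n)\right]\le\sum_{x\in G}\mu^{(n)}(x)\,\EE M_n(x)=1,
\]
and by Markov's inequality,
\begin{equation}\label{eq:markov}
\PP\left(I_n\le\log M_n(W_n)-\log n\right)\le1/n.
\end{equation}

It remains to show that $\log M_n(W_n)$ grows linearly. For each $k$, the bounded martingale $f(X_k\cdots X_n)$, $n\ge k$, converges almost surely and in $L^1$ to a limit $F_k$ with $\EE[F_k\mid X_k]=f(X_k)$. Set $Y_k=\log(1+\frac12f(X_k)F_k)$. We have $W_{k-1}^{-1}W_n=X_k\cdots X_n$, and $\log(1+s)$ is $2$-Lipschitz on $[-\frac12,\frac12]$, so
\[
\EE\Big|\log M_n(W_n)-\sum_{k=1}^nY_k\Big|\le\sum_{j=1}^n\EE\left|f(W_j)-F_1\right|=o(n).
\]
Each $Y_k$ is the same bounded function of $(X_k,X_{k+1},\ldots)$. By the ergodic theorem, it follows that $n^{-1}\log M_n(W_n)\to\EE Y_1$ in probability. Since $\log(1+s)\ge s-s^2$ on $[-\frac12,\frac12]$,
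\[
\EE Y_1\ge\tfrac12\EE[f(X_1)F_1]-\tfrac14\EE[f(X_1)^2F_1^2]\ge\tfrac12\sigma^2-\tfrac14\sigma^2=\tfrac14\sigma^2.
\]
By (\ref{eq:markov}), any $c\in(0,\sigma^2/4)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
If the Liouville property fails, Lemma \ref{linear} gives (\ref{eq:shannon}) with $h=c$. The rest of the proof of Theorem \ref{liouville} is unchanged.
\end{proof}

\section{Extension to transitive graphs}\label{sec:graphs}

Let $V$ be the vertex set of a connected, locally finite graph, let $\Gamma$ be a group of automorphisms acting transitively on $V$, and fix $o\in V$. Consider an irreducible Markov kernel $P$ on $V$ such that $P(x,y)=P(y,x)=P(gx,gy)$ for all $x,y\in V$ and $g\in\Gamma$. Write $H_P(n)$ for the entropy of $P^n(o,\cdot)$. The next statement contains \cite[Theorem 6.1]{PZ}. Its proof does not involve Haar measure or unimodularity.

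\begin{theorem}\label{transitive}
If $P^{2m}(o,o)\ge\exp(-Cm^{1/2})$ for some $C>0$ and infinitely many $m$, then every bounded $P$-harmonic function is constant. Moreover, Theorem \ref{bound} holds with $P^{2m}(o,o)$ and $H_P(n)$ in place of $\mu^{(2m)}(\id)$ and $H_\mu(n)$.
\end{theorem}

\begin{proof}
For each $v\in V$ choose $g_v\in\Gamma$ with $g_vo=v$. Let $X_1,X_2,\ldots$ be independent, each equal to $g_v$ with probability $P(o,v)$, and let $W_n=X_1\cdots X_n$. By invariance, $(W_no)$ is the $P$-chain started at $o$. Put $u_k=P^{2k}(o,o)$ and $I_n=-\log P^n(o,W_no)$.

Symmetry gives $\sum_xP^j(o,x)P^k(o,x)=P^{j+k}(o,o)$, which is (\ref{eq:inner}) and implies (\ref{eq:convex}). Cauchy--Schwarz and transitivity give
\[
P^{2m}(o,x)^2\le P^{2m}(o,o)P^{2m}(x,x)=u_m^2,
\]
which is (\ref{eq:diag}). Hence Lemma \ref{tail} holds. So does Theorem \ref{bound}, because $H(W_{2n}o\mid W_n)=H_P(n)$.

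If $f$ is a non-constant bounded harmonic function, irreducibility provides $z,y$ with $P(z,y)>0$ and $f(z)\ne f(y)$, and we may move $z$ to $o$. The proof of Lemma \ref{linear} then applies with $x$ ranging over $V$ and
\[
M_n(x)=\prod_{k=1}^n\left(1+\tfrac12f(X_ko)f(W_{k-1}^{-1}x)\right),\qquad F_k=\lim_{n\to\infty}f(X_k\cdots X_no).
\]
This yields (\ref{eq:shannon}) for some $h>0$, and we conclude as in the proof of Theorem \ref{liouville}.
\end{proof}

\end{document}
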